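\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amscd}

\newcommand{\mysection}[1]{\section{\large\bf #1}}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{theo}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newenvironment{ssect}[1]{\par\medskip\noindent\refstepcounter{subsection}%
{\bf \thesubsection~#1}}{\par\smallskip}
\newenvironment{rem}{\par\medskip\noindent\refstepcounter{subsection}%
{\bf \thesubsection}~~{\sc Remark.}}{\par\smallskip}
\newenvironment{proof}{\noindent{\em Proof.}}{~$\blacksquare$\par\smallskip}

\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\res}{\operatorname{res}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\tX}{\tilde X}

\begin{document}

\title{\Large\sc The Polar de Rham Theorem\\ by Induction on Dimension}
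\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Khesin, Rosly and Thomas that
identifies the polar homology $HP_q(X)$ of a smooth projective $n$-fold with
$H^{n-q}(X,K_X)$, and of its version relative to a normal crossing divisor. The
proof is a single induction on $n$, based on Hironaka's theorem and textbook
facts. It needs neither weak factorization nor Kodaira vanishing nor Quillen's
trick.
\end{abstract}


\mysection{Introduction}

Polar homology rests on the observation that a residue behaves like a boundary.
Take a $q$-dimensional complex submanifold $A$ of a projective manifold $X$, and
a $q$-form $\alpha$ on $A$ with a simple pole along a smooth hypersurface $W$.
A smooth $(0,q)$-form $\omega$ on $X$ can be integrated over the pair
$(A,\alpha)$ by the rule $\int_A\alpha\wedge\omega$. If $\omega=\dbar\eta$,
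Cauchy's formula turns this, up to sign, into the integral of $\eta$ over
$(W,2\pi i\res\alpha)$. Khesin and Rosly \cite{KR} built a chain complex out of
such pairs, with singular subvarieties allowed, and conjectured that integration
makes its homology $HP_q(X)$ dual to $H^q(X,\OO_X)$. This statement is the polar
de Rham theorem.

We know of two earlier proofs. The original one, by Khesin, Rosly and Thomas
\cite{KRT}, first computes the polar homology of projective bundles and
blow-ups, using a chain homotopy on $M\times\C P^1$ and the weak factorization
theorem. It then resolves a given cycle, places it in a flag of ample normal
crossing subvarieties, and applies a logarithmic Kodaira vanishing theorem along
the flag. Gorchinskiy and Rosly \cite{GR} prove a more general theorem, for
vector bundles on smooth quasi-projective varieties. In our situation, they show
by Quillen's trick that the sheafified polar complex resolves a certain subsheaf
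of abelian groups in $K_X$, and then that this subsheaf has the same cohomology
as $K_X$. Both proofs also use Hironaka's theorem.

Our argument studies the quotient of the dual Dolbeault complex by the polar
chains; the theorem says that this quotient is acyclic. Suppose that this is
known in dimensions less than $n=\dim X$. Then the homology of the quotient does
not change if we work modulo a normal crossing divisor, or if we blow up a smooth
center, because each operation involves only manifolds of smaller dimension. But
by Hironaka's theorem and Serre vanishing, these two operations can kill any
given homology class. So the class was zero from the start. In particular, the
computation for projective bundles, for which ref.~\cite{KRT} uses weak
factorization, is supplied here by the induction hypothesis.

Several ingredients are borrowed. The description of polar chains as functionals
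on forms comes from ref.~\cite{KR}. Lemma~\ref{exc} is a special case of
\cite[Lemma~3.4]{KRT} and is proved in the same way. The passage from the
exceptional divisor to the blow-up by the five lemma, and the idea of adding an
ample component to a divisor, are also found there. Induction on dimension
through blow-up squares is a familiar way to compare cohomology theories,
cf.~\cite{GN}. However, no result of these papers is assumed, and everything we
quote is listed in \ref{facts}. A reader who knows the definitions may begin with
Section~\ref{Hom}; the induction itself is in \ref{proof}.


\mysection{Definitions}

\begin{ssect}{Normal crossings and residues.}
A {\it manifold} will mean a connected smooth complex projective variety, and
closed subsets are Zariski closed. A {\it normal crossing divisor} is a reduced,
possibly empty, divisor with smooth components, given near each point by
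$z_1\cdots z_p=0$ in suitable local coordinates. Let $D+V$ be such a divisor in
$X$, with $V$ one of its components. Then $D\cap V$ is a normal crossing divisor
in $V$. If $z$ is a local equation of $V$, a form $\alpha\in H^0(X,K_X(D+V))$ can
be written locally as $\frac{dz}{z}\wedge\beta$, where $\beta$ has no pole along
$V$. Its {\it residue} is $\res_V\alpha=\beta|_V\in H^0(V,K_V(D\cap V))$.
\end{ssect}

\begin{ssect}{Resolution of singularities and other classical facts.}
\label{facts}
Besides the Dolbeault lemma and the agreement of algebraic and analytic coherent
cohomology, we use the following. Here $X$ is a manifold of dimension $n$ and $D$
is a normal crossing divisor in it.

\begin{description}
\item[\rm(H)] {\it Hironaka's theorem} \cite{Hi}. Every irreducible projective
variety is the image of a manifold under a birational morphism. For a closed
subset $Y\subsetneq X$ there is a composition $\pi:\tX\to X$ of blow-ups with
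smooth connected centers such that $\pi$ is an isomorphism over $X-Y$ and
$\pi^{-1}(Y)$ is a normal crossing divisor.

\item[\rm(S1)] {\it Serre duality} \cite[III.7.7]{Ha}. The finite-dimensional
spaces $H^q(X,\OO_X(-D))$ and $H^{n-q}(X,K_X(D))$ are dual.

\item[\rm(S2)] {\it Bertini's theorem and Serre vanishing}
\cite[II.8.18, III.5.2]{Ha}. If $H$ is a general hypersurface section of $X$ of
sufficiently high degree, then $D+H$ is a normal crossing divisor and
$H^p(X,K_X(D+H))=0$ for $p>0$.

\item[\rm(B)] If $g:X'\to X$ is the projection of a projectivized vector bundle,
or a blow-up with smooth center, then $g^*:H^q(X,\OO_X)\to H^q(X',\OO_{X'})$ is
an isomorphism for all $q$; see \cite[\S7.3.3]{V}.
\end{description}
To recall why (B) holds, note that $H^q(X,\OO_X)$ is functorially the complex
conjugate of $H^0(X,\Omega^q_X)$. Every holomorphic form on $X'$ descends to $X$:
in the first case because the only holomorphic forms on a projective space are
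the constants, and in the second by Hartogs' theorem.
\end{ssect}

\begin{ssect}{Polar chains.}
A {\it $q$-triple} $(A,f,\alpha)$ in a manifold $X$ consists of a $q$-dimensional
manifold $A$, a morphism $f:A\to X$, and a form $\alpha\in H^0(A,K_A(W))$ for
some normal crossing divisor $W\subset A$. Let
$a=\sum_k\lambda_k(A_k,f_k,\alpha_k)$ be a formal $\C$-linear combination of
$q$-triples. On each irreducible $q$-dimensional subvariety $Z\subset X$ it
defines a rational $q$-form
$$
a_Z=\sum_{k:\ f_k(A_k)=Z}\lambda_k\,f_{k*}\alpha_k\,,
$$
where $f_{k*}$ is the trace, that is, the sum over the sheets of $f_k$ above a
general point of $Z$.
\end{ssect}

\begin{defn}\label{chains}
The space $\cC_q(X)$ of polar $q$-chains is the space of all such combinations
$a$, modulo those with $a_Z=0$ for every $Z$. The boundary is given by
$$
\partial(A,f,\alpha)=2\pi i\sum_j\,(W_j,f|_{W_j},\res_{W_j}\alpha)\,,
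$$
where $W_j$ runs over the components of $W$. The polar homology $HP_q(X)$ is the
homology of $(\cC_\bullet(X),\partial)$.
\end{defn}

\noindent
This is the definition of refs.~\cite{KR,KRT}. Their relation (R1) moves scalars
into the forms, (R3) discards the triples with $\dim f(A)<q$, and (R2) discards a
sum of triples with a common image $Z$ whose traces add up to zero. Together
these relations generate exactly the combinations with all $a_Z=0$.

\begin{ssect}{Integration over chains.}\label{int}
For a smooth $(0,q)$-form $\omega$ on $X$, put
\begin{equation}\label{pair}
\langle a,\omega\rangle=\sum_k\lambda_k\int_{A_k}\alpha_k\wedge f_k^*\omega
=\sum_Z\int_Z a_Z\wedge\omega\,.
\end{equation}
The integrals converge since $1/|z_1\cdots z_p|$ is locally integrable. The two
sums agree by change of variables, because $f_k^*\omega=0$ when
$\dim f_k(A_k)<q$. We need two properties of this pairing.

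First, it detects chains:
\begin{description}
\item[$(*)$] if $a_Z\neq0$ and $Y$ is a closed subset not containing $Z$, then
$\langle a,\omega\rangle\ne0$ for some $\omega$ supported in $X-Y$.
\end{description}
Indeed, near a general point of $Z$ extend $a_Z$ to a holomorphic form on $X$.
For $\omega$ take its complex conjugate, multiplied by a non-negative bump
function with small support.

Second, for a smooth $(0,q-1)$-form $\eta$ we have the Cauchy--Stokes formula
\begin{equation}\label{CS}
\langle\partial a,\eta\rangle=(-1)^{q-1}\langle a,\dbar\eta\rangle\,.
\end{equation}
To check it for a triple $(A,f,\alpha)$, use a partition of unity on $A$ to
replace $f^*\eta$ by a form $\varphi\bigwedge_{l\ne j}d\bar z_l$ with compact
support in a chart where $W=\{z_1\cdots z_p=0\}$, and integrate first in $z_j$.
If $j>p$, both sides vanish. If $j\leqslant p$, the claim is the one-variable
formula $\int_\C\frac{dz}{z}\wedge\dbar\psi=2\pi i\,\psi(0)$ for compactly
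supported $\psi$.

By (\ref{pair}) and $(*)$, a combination $a$ is zero in $\cC_q(X)$ if and only if
$\langle a,\cdot\,\rangle=0$. Hence (\ref{CS}) shows that $\partial$ is well
defined and $\partial^2=0$. In the same way, a morphism $g:X\to X'$ induces a
chain map $g_*(A,f,\alpha)=(A,g\circ f,\alpha)$, which is well defined because
$\langle g_*a,\omega\rangle=\langle a,g^*\omega\rangle$.
\end{ssect}

\begin{ssect}{Relative polar homology.}\label{relative}
For a closed subset $Y\subset X$, the triples with image in $Y$ span a subcomplex
$\cC_\bullet(Y)\subset\cC_\bullet(X)$. If $Y$ is a submanifold, this is the polar
complex of $Y$. We write $\cC_\bullet(X,Y)$ for the quotient and $HP_q(X,Y)$ for
its homology. Thus a chain $a$ is zero in $\cC_q(X,Y)$ if and only if $a_Z=0$ for
all $Z\not\subset Y$.
\end{ssect}


\mysection{Polar homology and Dolbeault cohomology}\label{Hom}

By (\ref{CS}), integration pairs $HP_q(X)$ with the Dolbeault group
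$H^{0,q}_{\dbar}(X)=H^q(X,\OO_X)$. For an $n$-dimensional manifold $X$ this gives
a map
$$
\rho:HP_q(X)\to H^q(X,\OO_X)^*\simeq H^{n-q}(X,K_X)\,,
$$
which commutes with push-forwards.

\begin{theo}\label{main}{\bf (Polar de Rham theorem \cite{KRT})}
The map $\rho$ is an isomorphism for every smooth projective variety $X$ and
every $q$.
\end{theo}

\noindent
We prove it together with its relative version, of which it is the case
$D=\varnothing$. The relative map $\rho$ is defined in \ref{quot}, again by
integration.

\begin{theo}\label{rel}
For every normal crossing divisor $D$ in an $n$-dimensional manifold $X$ and
every $q$, the map
$$
\rho:HP_q(X,D)\to H^{n-q}(X,K_X(D))
$$
is an isomorphism.
\end{theo}

\noindent
The only property of polar chains that needs a separate argument is excision.

\begin{lemma}\label{exc}
Let $\pi:\tX\to X$ be a morphism of manifolds which is an isomorphism over the
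complement of a closed subset $Y\subset X$. Then
$\pi_*:\cC_\bullet(\tX,\pi^{-1}(Y))\to\cC_\bullet(X,Y)$ is an isomorphism.
\end{lemma}

\begin{proof}
The map $Z\mapsto\pi(Z)$ is a bijection from the irreducible subvarieties not
contained in $\pi^{-1}(Y)$ to those not contained in $Y$. Each $Z\to\pi(Z)$ is
birational and identifies $a_Z$ with $(\pi_*a)_{\pi(Z)}$. So $\pi_*$ is injective
by \ref{relative}.

Now let $(A,f,\alpha)$ be a triple in $X$ with poles on $W$ and with
$f(A)\not\subset Y$. Apply (H) to the closure of the graph of the rational map
$\pi^{-1}\circ f$, and then to the preimage of $W$. We obtain a manifold $A'$, a
birational morphism $\sigma:A'\to A$ and a morphism $f':A'\to\tX$ such that
$\pi\circ f'=f\circ\sigma$ and $W'=\sigma^{-1}(W)$ is a normal crossing divisor.
Locally $\alpha=\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_p}{z_p}\wedge\gamma$
with $\gamma$ holomorphic, and each of $\sigma^*z_1,\dots,\sigma^*z_p$ is a unit
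times a monomial in the local equations $w_j$ of the components of $W'$. So
$\sigma^*(dz_l/z_l)$ is a holomorphic form plus a linear combination of the
$dw_j/w_j$. Each $dw_j/w_j$ occurs at most once in a non-zero wedge product, so
$\sigma^*\alpha\in H^0(A',K_{A'}(W'))$. Thus $(A',f',\sigma^*\alpha)$ is a triple
in $\tX$. Since $\sigma$ is birational, $\pi_*$ takes it to the chain
$(A,f,\alpha)$.
\end{proof}

\begin{ssect}{Relative forms.}
For a normal crossing divisor $D\subset X$, let $\cA^q(X,D)$ be the space of
smooth $(0,q)$-forms on $X$ whose pull-back to each component of $D$ is zero.
These spaces form a complex under $\dbar$, the analogue of the usual relative
de Rham complex.
\end{ssect}

\begin{lemma}\label{forms}
(a) If $D+V$ is a normal crossing divisor and $V$ is one of its components, then
pull-back to $V$ gives an exact sequence
$$
0\to\cA^\bullet(X,D+V)\to\cA^\bullet(X,D)\to\cA^\bullet(V,D\cap V)\to0\,.
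$$
(b) The $q$-th cohomology of $\cA^\bullet(X,D)$ is $H^q(X,\OO_X(-D))$.
\end{lemma}

\begin{proof}
The corresponding sheaves of forms are fine, so we may argue locally.

(a) Only surjectivity needs proof. Take a polydisc in which $V=\{z_1=0\}$ and
$D=\{z_2\cdots z_p=0\}$, and let $r(z)=(0,z_2,\dots,z_n)$. This retraction onto
$V$ takes each component of $D$ into a component of $D\cap V$. So $r^*$ is a
right inverse to the pull-back, and the sequence of sheaves is exact.

(b) The kernel of $\dbar$ in degree zero is $\OO_X(-D)$. It remains to show that
the complex of germs at a point $x$ is exact in positive degrees. We use
induction on the number of components of the divisor through $x$, for all
manifolds at once. If there are none, this is the Dolbeault lemma. Otherwise
write the divisor as $D+V$ with $x\in V$. The claim holds for $(X,D)$ and
$(V,D\cap V)$ by induction, and $\OO_X(-D)_x\to\OO_V(-D\cap V)_x$ is onto, again
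because of $r^*$. The long exact sequence of (a) on germs now gives the claim for
$(X,D+V)$.
\end{proof}

\begin{ssect}{The quotient complex.}\label{quot}
Let $\cF_q(X,D)$ be the space of all linear functionals on $\cA^q(X,D)$, with
differential $T\mapsto(-1)^{q-1}\,T\circ\dbar$. Dualization of vector spaces is
exact, so Lemma~\ref{forms}(b) and (S1) give
\begin{equation}\label{HF}
H_q\cF(X,D)=H^q(X,\OO_X(-D))^*\simeq H^{n-q}(X,K_X(D))\,.
\end{equation}
A triple with image in $D$ maps into a single component of $D$, and so pairs to
zero with $\cA^q(X,D)$. Hence integration defines a map
$\cC_\bullet(X,D)\to\cF_\bullet(X,D)$. It is a chain map by (\ref{CS}) and it is
injective by $(*)$. We let $\rho$ be the induced map in homology and set
$$
\cQ_\bullet(X,D)=\cF_\bullet(X,D)/\cC_\bullet(X,D)\,,
$$
omitting $D$ from the notation when it is empty. There is a long exact sequence
\begin{equation}\label{les}
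\ldots\to HP_q(X,D)\xrightarrow{\,\rho\,}H_q\cF(X,D)\to H_q\cQ(X,D)
\xrightarrow{\,\delta\,}HP_{q-1}(X,D)\to\ldots
\end{equation}
It is natural with respect to enlarging $D$ and, for $D=\varnothing$, with
respect to morphisms of manifolds. Theorem~\ref{rel} says that
$\cQ_\bullet(X,D)$ is acyclic.

Let $D+V$ be as in Lemma~\ref{forms}(a). By \ref{relative}, the sequence
$$
0\to\cC_\bullet(V,D\cap V)\to\cC_\bullet(X,D)\to\cC_\bullet(X,D+V)\to0
$$
is exact. It embeds term by term in the dual of the sequence of that lemma, so
the quotients also form an exact sequence:
\begin{equation}\label{Qseq}
0\to\cQ_\bullet(V,D\cap V)\to\cQ_\bullet(X,D)\to\cQ_\bullet(X,D+V)\to0\,.
\end{equation}
\end{ssect}

\begin{lemma}\label{ample}
Every normal crossing divisor $D\subset X$ is contained in a normal crossing
divisor $D'$ such that $\delta:H_q\cQ(X,D')\to HP_{q-1}(X,D')$ is injective for
all $q$.
\end{lemma}

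\begin{proof}
Take $D'=D+H$ as in (S2). By (\ref{les}), we must show that $\rho$ is onto for
$(X,D')$. For $q\neq n$ its target is zero by (\ref{HF}). For $q=n$, each
non-zero $\alpha\in H^0(X,K_X(D'))$ gives a non-zero cycle $(X,{\rm id},\alpha)$
in $\cC_n(X,D')\subset\cF_n(X,D')$. There are no boundaries in degree $n$, so we
obtain an injection $H^0(X,K_X(D'))\to H_n\cF(X,D')$ which factors through
$\rho$. It is onto because, by (\ref{HF}), the two spaces have the same finite
dimension.
\end{proof}

\begin{ssect}{Proof of Theorems \ref{main} and \ref{rel}.}\label{proof}
We use induction on $n=\dim X$. If $X$ is a point, then $D=\varnothing$ and
$\cC_0(X)=\cF_0(X)=\C$. Let $n\geqslant1$, and assume Theorem~\ref{rel} in all
smaller dimensions.

\smallskip
{\it Step 1. For every $n$-dimensional manifold $X$ and every normal crossing
divisor $D\subset X$, the map $H_q\cQ(X)\to H_q\cQ(X,D)$ is an isomorphism.}

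Add the components of $D$ one at a time. Each time, the first complex in
(\ref{Qseq}) is acyclic by the induction hypothesis.

\smallskip
{\it Step 2. If $\pi:\tX\to X$ is the blow-up of an $n$-dimensional manifold with
smooth connected center $M$, then $\pi_*:H_q\cQ(\tX)\to H_q\cQ(X)$ is an
isomorphism.}

The exceptional divisor $E=\pi^{-1}(M)$ is the projectivized normal bundle of
$M$. Both $E$ and $M$ are manifolds of dimension less than $n$. By the induction
hypothesis, $HP_q(E)\to HP_q(M)$ is therefore the dual of
$H^q(M,\OO_M)\to H^q(E,\OO_E)$, which is an isomorphism by (B). The map
$HP_q(\tX,E)\to HP_q(X,M)$ is an isomorphism by Lemma~\ref{exc}. Applying the
five lemma to the exact sequences of the pairs $(\tX,E)$ and $(X,M)$, we find
that $HP_q(\tX)\to HP_q(X)$ is an isomorphism for all $q$. So is
$H_q\cF(\tX)\to H_q\cF(X)$, by (B). The five lemma applied to (\ref{les})
completes the step.

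\smallskip
{\it Step 3. For every $n$-dimensional manifold $X$ we have $H_q\cQ(X)=0$.}

Let $t\in H_q\cQ(X)$, where $0\leqslant q\leqslant n$. Since $q-1<n$, the class
$\delta t\in HP_{q-1}(X)$ is represented by a cycle in $\cC_{q-1}(Y)$ for some
closed subset $Y\subsetneq X$. Choose $\pi:\tX\to X$ for this $Y$ as in (H), put
$D=\pi^{-1}(Y)$, and choose $D'\supset D$ in $\tX$ as in Lemma~\ref{ample}.
The naturality of (\ref{les}) gives a commutative diagram
$$
\begin{CD}
H_q\cQ(X) @<{\sim}<< H_q\cQ(\tX) @>{\sim}>> H_q\cQ(\tX,D')\\
@VVV @VVV @VV{\delta}V\\
HP_{q-1}(X,Y) @<{\sim}<< HP_{q-1}(\tX,D) @>>> HP_{q-1}(\tX,D')
\end{CD}
$$
in which the first two vertical arrows are $\delta$ followed by the passage to
relative homology. The upper arrows are isomorphisms by Steps 2 and 1, and the
lower left arrow is an isomorphism by Lemma~\ref{exc}. The right vertical arrow
is injective by the choice of $D'$. Hence the middle vertical arrow is injective,
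and so is the left one. But the left one sends $t$ to zero, by the choice of $Y$.
Therefore $t=0$.

\smallskip
By Steps 3 and 1, the complex $\cQ_\bullet(X,D)$ is acyclic for all $X$ of
dimension $n$ and all $D$. This completes the induction.~$\blacksquare$
\end{ssect}


\end{document}
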